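\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbf{Pr}}
\newcommand{\mathsc}[1]{{\normalfont\textsc{#1}}}
\newcommand{\opt}{\mathsc{Opt}}
\newcommand{\cs}{\mathsc{CS}}
\newcommand{\score}{\mathsc{Score}}
\newcommand{\ascend}{\mathsc{Ascend}}
\newcommand{\rank}{\mathsc{Rank}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ev}{\mathcal{E}}

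\begin{document}

\title{Optimal and Near-Optimal Signaling\\ by an Information Intermediary in Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An intermediary observes the independent values of $n$ buyers and sends a public signal, after which a seller runs a revenue-optimal single-item auction. Consumer surplus is then at most $\opt$, the maximum welfare minus the seller's revenue without signaling. Alijani, Banerjee, Munagala, and Wang approximate $\opt$ within a large constant for i.i.d.\ regular buyers, and within $O(\min(n\log n,\K^2))$ for independent buyers with $\K$ possible values. They also show that no factor below $2$ is possible in general.

We show that for i.i.d.\ buyers, regular or not, $\opt$ is attained exactly. Thus the buyer-optimal outcome of Bergemann, Brooks, and Morris extends from monopoly pricing to all symmetric auctions with finitely many values. For arbitrary independent buyers, we give the first constant approximation, with factor $\frac{3+\sqrt5}{2}<2.62$. When there are two buyers, or when each buyer has two values, we obtain the optimal factor $2$. All our schemes run in polynomial time and induce product posteriors.
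\end{abstract}

\section{Introduction}

A monopolist who knows only the distribution of a buyer's value will usually post a price that the buyer sometimes refuses. The refused sales are lost to both parties. With several buyers there is a second loss: the revenue-optimal auction of \citet{myerson} ranks buyers by virtual value, and so it may pass over the buyer who values the item most.

\paragraph{Information Intermediary.}
Suppose that a third party, such as an ad exchange, sees the buyers' values and commits to a rule for sending a public signal about them. The seller keeps control of the auction, and optimizes it for the posterior. Since she may ignore the signal, she earns at least her optimal revenue $\R(\D)$ under the prior $\D$. Consumer surplus is therefore at most
\[
\opt=\W^*-\R(\D),
\]
where $\W^*$ is the expected highest value. The question we study is the following.
\begin{quote}
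\it How much of $\opt$ can a public signal deliver to the buyers?
\end{quote}

For one buyer, \citet*{bbm} show that the answer is all of it. \citet*{abmw} introduce the problem with several buyers. They prove that a factor of $2$ must be lost on some instances with two non-identical buyers. Their main theorem is an $O(1)$-approximation for i.i.d.\ regular buyers, with a constant of about $1900$. For general independent buyers they obtain a factor of $O(\min(n\log n,\K^2))$, where $\K$ is the number of possible values. We are not aware of any later improvement to these bounds. They leave open whether symmetric buyers must lose anything, and whether the loss for asymmetric buyers is bounded.

\subsection{Our Results}

We work in the model of \citet{abmw}, with independent values of finite support. Our first result settles the i.i.d.\ case. It removes both the approximation factor and the regularity assumption from their main theorem.

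\begin{theorem}[Proved in Section~\ref{sec:iid}]\label{thm:iid}
If the buyers are i.i.d., there is a signaling scheme with consumer surplus exactly $\opt$. More generally, for each $r\in[0,1]$ there is a scheme under which the item always goes to a highest-valued buyer, the consumer surplus is $r\cdot\opt$, and the revenue is $\W^*-r\cdot\opt$.
\end{theorem}

So every efficient outcome that gives the seller at least $\R(\D)$, and the buyers at least zero, is achievable. Our main technical result is a constant factor with no assumption on the marginals.

\begin{theorem}[Proved in Section~\ref{sec:general}]\label{thm:general}
For any number of independent buyers with arbitrary distributions, there is a signaling scheme with consumer surplus at least $\frac{3-\sqrt5}{2}\cdot\opt$. This is a $\frac{3+\sqrt5}{2}\approx 2.618$-approximation.
\end{theorem}

The lower bound of $2$ uses two buyers with two values each. We match it when either of these two restrictions is kept.

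\begin{theorem}[Proved in Section~\ref{sec:tight}]\label{thm:two}
Suppose that $n=2$, or that every buyer has at most two possible values. Then there is a signaling scheme with consumer surplus at least $\frac12\cdot\opt$. In both cases the constant $\frac12$ is best possible.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
Buyers & Previous factor & This paper & Lower bound\\
\midrule
i.i.d., regular & $\approx 1900$ & $1$ & $1$\\
i.i.d., arbitrary & $O(\min(n\log n,\K^2))$ & $1$ & $1$\\
two buyers, or two values each & $O(1)$ & $2$ & $2$\\
independent, arbitrary & $O(\min(n\log n,\K^2))$ & $2.618\ldots$ & $2$\\
\bottomrule
\end{tabular}
\caption{\it Approximation factors to $\opt$. The previous factors and the lower bound of $2$ are from \citet{abmw}.}
\end{table}

In all three theorems the signal, its posterior, and the seller's auction can be computed from the realized values with a number of arithmetic operations polynomial in $n$ and $\K$. As in earlier work, the seller breaks ties in favor of higher values. If she breaks them adversarially, each guarantee on consumer surplus holds up to a factor $1-\varepsilon$, for any $\varepsilon>0$ (Proposition~\ref{prop:ties}). We do not determine the exact constant for general independent buyers; it lies between $2$ and $\frac{3+\sqrt5}{2}$.

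\subsection{Intuition and Techniques}

Consumer surplus is the expected difference between the winner's value and her virtual value. We therefore design virtual values first and signals second. A buyer's distribution can be split into signals that all share one prescribed virtual value function, provided this function is nondecreasing and lies between her ironed virtual value and her value (Section~\ref{sec:prescribe}). Splitting all buyers independently keeps the posterior a product distribution. This matters because correlation can let the seller extract all surplus \citep{cm}.

For i.i.d.\ buyers, we prescribe the positive part of the ironed virtual value. Revenue does not change. But now no virtual value is negative and none needs ironing, so an efficient auction is optimal. The scheme of \citet{abmw} segments one randomly chosen buyer; the gain comes from segmenting all of them.

For asymmetric buyers, the buyer with the highest virtual value may block a buyer with a much higher value. The remedy is to reveal the blocker's value $c$ and raise the virtual values of higher-valued buyers to $c$. We call $c$ a \emph{floor}. Revealing has two costs. First, a low type earns information rent only by being pooled with higher types of the same buyer, and revealing those types empties the pool. We control this by revealing each type with probability at most $1-\theta$, which preserves a $\theta$ fraction of every rent. Second, a revealed buyer who turns out not to be the blocker may set the floor too high. We control this by scanning types from low to high, and revealing a type only if the expected surplus above it, given what has been disclosed, exceeds its own rent. A monotonicity argument shows that this surplus is still there when a later type turns out to lead. Balancing the two costs gives $\theta^2=1-\theta$, and hence the golden ratio.

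\subsection{Related Work}

The problem is an instance of Bayesian persuasion \citep{kg}, and the closest work is that of \citet{abmw}. We take from them the model, the benchmark, the lower bound, and the idea of revealing a losing value to serve as a floor, which appears in their $\rank_t$ schemes.

Our decomposition (Lemma~\ref{lem:split}) is the greedy procedure of \citet{bbm}, with equal-revenue distributions replaced by distributions having prescribed virtual values. For one buyer with a continuum of values, \citet*{bhw} characterize the inverse hazard rates achievable by segmentation through a majorization constraint, and study segmentations that equalize them across segments. Lemma~\ref{lem:split} is a finite-support statement of the same kind. We include a short proof and do not claim the principle as new. Our contribution is its use in auctions, and the disclosure rules of Sections~\ref{sec:general} and~\ref{sec:tight}. The test in our main rule resembles the threshold rules used for prophet inequalities \citep{sc}.

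Other extensions of \citet{bbm} keep a single buyer, and add budgets or deadlines \citep{km} or fairness objectives \citep{fair}. \citet{cy} and \citet*{bhm} study buyer-optimal information in optimal auctions. There the designer chooses what buyers learn about their own values, whereas here buyers know their values and the signal is public.

\section{Preliminaries}\label{sec:prelim}

Buyer $i\in\{1,\dots,n\}$ has value $V_i\sim\D_i$, with finite support $A_i\subset[0,\infty)$ and mass function $f_i$. The prior is $\D=\D_1\times\dots\times\D_n$, and $\K=|\bigcup_iA_i|$. We identify distributions with their mass functions.

\subsection{Revenue-Maximizing Auctions}

The seller maximizes expected revenue among auctions that are ex-post incentive compatible and interim individually rational. For a distribution $g$ with support $z_1<\dots<z_k$, let $S_g(p)=\sum_{x\ge p}g(x)$. The \emph{virtual values} of $g$ are
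\begin{equation}\label{eq:vv}
\varphi_g(z_k)=z_k,\qquad
\varphi_g(z_l)=z_l-(z_{l+1}-z_l)\frac{S_g(z_{l+1})}{g(z_l)}\quad(l<k).
\end{equation}
Telescoping gives
\begin{equation}\label{eq:tele}
\sum_{x\ge p}g(x)\bigl(\varphi_g(x)-p\bigr)=0\qquad\text{for every $p$ in the support of $g$.}
\end{equation}
The \emph{ironed} virtual values $\bar\varphi_g$ are the slopes of the least concave majorant of the points $(0,0)$ and $(S_g(z_l),z_lS_g(z_l))$. We use the following standard facts.

\begin{theorem}[\citealp{myerson,elkind}]\label{thm:myerson}
Let $g=g_1\times\dots\times g_n$ have finite support.
\begin{enumerate}[label=(\alph*),nosep]
\item The revenue of any feasible auction is at most the expected virtual value of the winner, counted as zero if there is no winner. Equality holds for a monotone deterministic allocation rule in which the winner pays the smallest value in her support at which she would still win. Such an auction is ex-post incentive compatible and ex-post individually rational.
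\item Each $\bar\varphi_{g_i}$ is nondecreasing and satisfies $\bar\varphi_{g_i}(x)\le x$. For every $p$ in the support of $g_i$, we have $\sum_{x\ge p}g_i(x)(\bar\varphi_{g_i}(x)-p)\ge0$.
\item The optimal revenue is $\R(g)=\E_g\bigl[\max\{0,\max_i\bar\varphi_{g_i}(V_i)\}\bigr]$.
\end{enumerate}
\end{theorem}

Throughout, we write
\[
\phi_i=\max\{0,\bar\varphi_{\D_i}\},\qquad X=\max_i\phi_i(V_i),\qquad Y=\max_iV_i .
\]
Then $\W^*=\E[Y]$ and $\R(\D)=\E[X]$, so
\begin{equation}\label{eq:opt}
\opt=\E[Y-X].
\end{equation}

\subsection{Auctions with an Information Intermediary}

A \emph{signaling scheme} $\Z$ is a publicly known randomized map from value profiles to a finite set of signals. After seeing the signal, the seller runs an optimal auction for the posterior. The consumer surplus $\cs(\Z)$ is expected welfare minus expected revenue. The scheme is a $\tau$-approximation if $\cs(\Z)\ge\opt/\tau$.

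Every posterior we construct is a product distribution with nonnegative, nondecreasing virtual values. By Theorem~\ref{thm:myerson}(a), it is then optimal to always allocate to a buyer of highest virtual value. Following \citet{bbm} and \citet{abmw}, we assume that the seller does so, and that she breaks ties toward the higher value. Remaining ties go to the higher index. Proposition~\ref{prop:ties} removes this assumption. Since these auctions are ex-post individually rational, our guarantees also apply to a seller who faces that stronger constraint.

\section{Achieving Optimal Consumer Surplus: The i.i.d.\ Case}\label{sec:iid}

We first develop a scheme that imposes chosen virtual values on all buyers. It does not require identical distributions, and it is the last stage of every scheme in the paper.

\subsection{Prescribing Virtual Values}\label{sec:prescribe}

\begin{definition}
Let $g$ be a distribution with finite support $A$. A function $\psi$ is an \emph{admissible score} for $g$ if it is nondecreasing on $A$, satisfies $0\le\psi(x)\le x$ on $A$, and
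\begin{equation}\label{eq:adm}
\sum_{x\ge p}g(x)\bigl(\psi(x)-p\bigr)\ge0\qquad\text{for all }p\in A.
\end{equation}
\end{definition}

By Theorem~\ref{thm:myerson}(b), $\phi_i$ is admissible for $\D_i$. Taking $p=\max A$ shows that an admissible score has $\psi(\max A)=\max A$.

\begin{lemma}\label{lem:split}
If $\psi$ is admissible for $g$, then $g$ is a mixture of at most $|A|$ distributions, each of whose virtual value function equals $\psi$ on its support. The mixture can be computed in polynomial time.
\end{lemma}

\begin{proof}
We maintain a nonnegative measure $h$, initially $g$, that satisfies \eqref{eq:adm} for all $p$ in its own support $B$. Suppose $h\ne0$. The condition at $p=\max B$ shows that $\max B$ is a fixed point of $\psi$. Let $z_1<\dots<z_k$ be the elements of $B$ up to and including the smallest fixed point of $\psi$ in $B$. Thus $\psi(z_l)<z_l$ for $l<k$. Define positive masses by
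\[
e(z_k)=1,\qquad e(z_l)=\frac{z_{l+1}-z_l}{z_l-\psi(z_l)}\sum_{j>l}e(z_j)\quad(l=k-1,\dots,1),
\]
and normalize $e$ to a distribution. By \eqref{eq:vv}, $\varphi_e=\psi$ on the support of $e$.

For every $p\in B$ we have $\sum_{x\ge p}e(x)(\psi(x)-p)=0$. For $p\le z_k$ this is \eqref{eq:tele}, and for $p>z_k$ every term vanishes. Let $\gamma=\min_lh(z_l)/e(z_l)$. Then $h-\gamma e$ is nonnegative, has smaller support than $h$, and still satisfies \eqref{eq:adm} for all $p\in B$. We record $(\gamma,e)$, replace $h$ by $h-\gamma e$, and repeat until $h=0$.
\end{proof}

Admissibility is preserved by the following three operations.

\begin{lemma}\label{lem:closure}
Let $\psi$ be admissible for $g$.
\begin{enumerate}[label=(\alph*),nosep]
\item Any nondecreasing $\psi'$ with $\psi(x)\le\psi'(x)\le x$ is admissible for $g$.
\item The score $\psi$ is admissible for $g$ conditioned on $V\ge c$, or on $V>c$, whenever this event has positive probability.
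\item Let $0<\theta\le1$ and $w:A\to[\theta,1]$. Then $\psi'(x)=\theta\psi(x)+(1-\theta)x$ is admissible for the distribution proportional to $w\cdot g$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the sums in \eqref{eq:adm} can only increase. In (b), the sums that remain are multiplied by a positive constant. In (c), $\psi'$ is nondecreasing and lies in $[0,x]$, and for $p\in A$,
\begin{align*}
\sum_{x\ge p}w(x)g(x)(\psi'(x)-p)
&=\sum_{x\ge p}w(x)g(x)(x-p)-\theta\sum_{x\ge p}w(x)g(x)(x-\psi(x))\\
&\ge\theta\sum_{x\ge p}g(x)(x-p)-\theta\sum_{x\ge p}g(x)(x-\psi(x))\\
&=\theta\sum_{x\ge p}g(x)(\psi(x)-p)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\subsection{Score-Based Multi-Buyer Signaling Scheme}

Let $g=g_1\times\dots\times g_n$, and let $\psi_i$ be admissible for $g_i$. The scheme $\score(g,\psi)$ writes $g_i=\sum_q\gamma_{iq}e_{iq}$ as in Lemma~\ref{lem:split}. Given the profile $\vec v$, it draws an index $q_i$ for each buyer independently, with $\Pr[q_i=q]=\gamma_{iq}e_{iq}(v_i)/g_i(v_i)$. It then publishes $(q_1,\dots,q_n)$.

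The \emph{leader} of $\vec v$ under $\psi$ is the buyer $L$ for whom $(\psi_L(v_L),v_L,L)$ is lexicographically largest. The \emph{credit} of $\vec v$ is $v_L-\psi_L(v_L)$, which is nonnegative.

\begin{lemma}\label{lem:score}
Under $\score(g,\psi)$ the leader always wins, the revenue is $\E_g[\max_i\psi_i(V_i)]$, and the consumer surplus equals the expected credit.
\end{lemma}

\begin{proof}
The posterior is $e_{1q_1}\times\dots\times e_{nq_n}$, and under it buyer $i$ has virtual value function $\psi_i$. Allocating to the leader is a monotone rule that maximizes the winner's virtual value at every profile. By Theorem~\ref{thm:myerson}(a) it is optimal, and its revenue is the posterior expectation of $\psi_L(V_L)$. Its welfare is the posterior expectation of $V_L$. These two functions of the profile do not depend on the signal, so averaging over signals gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

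For i.i.d.\ buyers, all $\phi_i$ equal one function $\phi$. Give every buyer the score $\psi(x)=r\phi(x)+(1-r)x$, which is admissible by Lemma~\ref{lem:closure}(a), and run $\score(\D,\psi)$. The score is nondecreasing and common to all buyers, so the leader has value $Y$, and $\phi(Y)=X$. The credit is therefore $Y-\psi(Y)=r(Y-X)$. By Lemma~\ref{lem:score} and \eqref{eq:opt}, the auction is efficient and the consumer surplus is $r\cdot\opt$. \qed

\begin{example}
Let two buyers have values uniform on $\{1,2,3\}$. Then $\phi=(0,1,3)$, $\R(\D)=2$, and $\W^*=\frac{22}9$. Without signaling, the consumer surplus is $\frac13$. Lemma~\ref{lem:split} splits each marginal into $\langle\frac12,\frac14,\frac14\rangle$ with weight $\frac23$ and $\langle0,\frac12,\frac12\rangle$ with weight $\frac13$. Under each of the four resulting signals an efficient auction is optimal. The average revenue is still $2$, and the consumer surplus is $\frac49=\opt$.
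\end{example}

\subsection{Adversarial Tie-Breaking}

The scheme above creates many ties among virtual values. A small perturbation makes it irrelevant how the seller resolves them.

\begin{proposition}\label{prop:ties}
Let $\psi$ be admissible for $g$, let $0<\varepsilon<1$, and put $\psi_i'(x)=(1-\varepsilon)\psi_i(x)+\varepsilon x$. Under $\score(g,\psi')$, whichever optimal auctions the seller chooses, the consumer surplus is at least $1-\varepsilon$ times the expected credit under $\psi$.
\end{proposition}

\begin{proof}
The scores $\psi'$ are admissible by Lemma~\ref{lem:closure}(a). For each signal, the optimal revenue is the posterior expectation of $\max_i\psi_i'(V_i)$. By Theorem~\ref{thm:myerson}(a), any optimal auction must allocate to a maximizer $j$ of $\psi'_j(v_j)$ whenever the maximum is positive. Its consumer surplus is thus the expectation of $v_j-\psi_j'(v_j)=(1-\varepsilon)(v_j-\psi_j(v_j))$. Profiles where the maximum is zero have all values zero and contribute nothing. If $L$ is the leader under $\psi$, then
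\[
\psi_j(v_j)+\varepsilon\bigl(v_j-\psi_j(v_j)\bigr)\ge\psi_L(v_L)+\varepsilon\bigl(v_L-\psi_L(v_L)\bigr)
\quad\text{and}\quad\psi_j(v_j)\le\psi_L(v_L).
\]
Hence $v_j-\psi_j(v_j)\ge v_L-\psi_L(v_L)$.
\end{proof}

\section{Approximating Consumer Surplus: The non-i.i.d.\ Case}\label{sec:general}

We now prove Theorem~\ref{thm:general}. From here on, our schemes have two stages. The first sends a message whose posterior $g$ is a product distribution. The second runs $\score$ on $g$, with admissible scores that depend on the message. By Lemma~\ref{lem:score}, the consumer surplus is the expected credit, where the expectation is over the prior and the message.

\subsection{Floors}

For a score $\psi_i$ and a number $c\ge0$, define the score \emph{with floor $c$} by
\[
\psi_i^{c}(x)=\max\bigl\{\psi_i(x),\ \min\{x,c\}\bigr\}.
\]
By Lemma~\ref{lem:closure}(a), adding a floor preserves admissibility. Also, if buyer $i$ is known to have a value $x\le c$, then $\psi_i^c(x)=x$, so $\psi_i^c$ is admissible for her point-mass posterior.

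\begin{lemma}\label{lem:floor}
Fix a profile with $Y\ge c$. Let $L$ be its leader under $\psi$, and let $M=\psi_L(v_L)$. The credit under $\psi^c$ is $Y-c$ if $M\le c$, and is $v_L-M$ if $M>c$.
\end{lemma}

\begin{proof}
If $M\le c$, all new scores are at most $c$, and each highest-valued buyer has new score exactly $c$. So the new leader has value $Y$ and score $c$. If $M>c$, the scores above $c$ are unchanged and the others stay at most $c$. So neither the leader nor her score changes.
\end{proof}

\subsection{The Ascending Signaling Scheme}

Let $\theta=\frac{\sqrt5-1}2$ and $\alpha=\frac{3-\sqrt5}2$. We will use the identities
\begin{equation}\label{eq:golden}
\alpha=1-\theta=\theta^2=\frac{\theta}{1+\theta}.
\end{equation}
In this section, buyer $i$ has score $\psi_i(x)=\theta\phi_i(x)+(1-\theta)x$. A \emph{type} is a pair $t=(i,x)$ with $x\in A_i$. Its \emph{rent} and its \emph{level} are
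\[
\ell_t=x-\phi_i(x)\ge0\qquad\text{and}\qquad m_t=\psi_i(x)=x-\theta\ell_t .
\]
Order all types lexicographically by $(m_t,x,i)$, and denote this order by $\prec$. On the types of one buyer, $\prec$ agrees with the order of values. For $t=(i,x)$, let
\[
\Ev_t=\bigl\{V_i=x\ \text{ and }\ (j,V_j)\prec t\text{ for all }j\ne i\bigr\}.
\]
This is the event that the leader under $\psi$ has type $t$. The events $\Ev_t$ partition the set of profiles, and each is a product event.

The scheme $\ascend$ is given in Algorithm~\ref{alg:ascend}. It has one round for each type. In some rounds it \emph{queries} the type, and publishes a randomized answer. The decision to query depends only on the earlier answers.

\begin{algorithm}[htbp]
\DontPrintSemicolon
$c\gets0$; \quad $w_j(y)\gets1$ for all $j$ and all $y\in A_j$\;
Throughout, $g$ denotes the product distribution with marginals $g_j\propto w_j\cdot f_j$\;
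\For{each type $t=(i,x)$, in increasing order of $\prec$}{
  \If{$m_t>c$ and $\Pr_g[\Ev_t]>0$}{
    $\mu_t\gets\E_g[\,Y-x\mid\Ev_t\,]$\;
    \If{$\mu_t>\theta\ell_t$}{
      Query $t$: if $v_i=x$, publish ``yes'' with probability $1-\theta$, using a fresh coin; in all other cases publish ``no''\;
      \eIf{the answer is ``yes''}{$c\gets x$; \quad $w_i\gets$ the indicator function of $\{x\}$\;}{$w_i(x)\gets\theta$\;}
    }
  }
}
Run $\score(g,\psi^c)$\;
\caption{$\ascend(\vec v,\D)$}\label{alg:ascend}
\end{algorithm}

\begin{lemma}\label{lem:valid}
At all times, $g$ is the posterior given the answers so far, and $c\le Y$. When the rounds end, $\psi_j^c$ is admissible for $g_j$ for every $j$.
\end{lemma}

\begin{proof}
A ``yes'' to $(i,x)$ multiplies the likelihood of a profile by $1-\theta$ if $v_i=x$, and by $0$ otherwise. A ``no'' multiplies it by $\theta$ if $v_i=x$, and by $1$ otherwise. Each type is queried at most once. After a ``yes'' for buyer $i$, her later types have $\Pr_g[\Ev_t]=0$ and are not queried. Hence the likelihood is proportional to $\prod_jw_j(v_j)$, and $g$ is the posterior.

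The floor is either $0$ or a realized value, so $c\le Y$. A query has $x\ge m_t>c$, so the floor never decreases. Thus a buyer with a ``yes'' has a known value that is at most the final floor, and $\psi_j^c$ is admissible for her. For any other buyer, $w_j$ takes values in $\{\theta,1\}$, and admissibility follows from parts (c) and (a) of Lemma~\ref{lem:closure}.
\end{proof}

There are at most $n\K$ rounds. Each $\mu_t$ is obtained from the expected maximum of $n$ independent variables with explicit distributions. So the scheme runs in polynomial time.

\subsection{Consumer Surplus under $\ascend$}

Let $H$ be a sequence of answers in the rounds before round $t$. It determines the floor and the posterior at the start of round $t$. The next lemma shows that a floor, once justified, remains justified for every leader whose level it covers.

\begin{lemma}\label{lem:mono}
Suppose $\Pr[H,\Ev_t]>0$. Suppose the last ``yes'' in $H$ was for the type $s=(k,c)$, and that $m_t\le c$. Then $\E[\,Y-c\mid H,\Ev_t\,]\ge\theta\ell_s$.
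\end{lemma}

\begin{proof}
Write $t=(i,x)$. We have $i\ne k$, because $H$ implies $V_k=c$, the event $\Ev_t$ implies $V_i=x$, and $s\ne t$. Every type $u$ with $s\prec u\prec t$ has $m_u\le m_t\le c$, and so is not queried. Hence, for each $j\ne k$, the marginal $g_j$ is the same at the start of round $s$ and at the start of round $t$.

We compare two product distributions. Let $P_s$ be the posterior at the start of round $s$ conditioned on $\Ev_s$. Let $P_t$ be the posterior at the start of round $t$ conditioned on $\Ev_t$.
\begin{itemize}[nosep]
\item Buyer $k$ has value $c$ under both.
\item Buyer $i$ has value $x$ under $P_t$. Under $P_s$ her type precedes $s$, and hence $t$, so her value is less than $x$.
\item Any other buyer $j$ has distribution $g_j$ conditioned on $(j,V_j)\prec s$ under $P_s$, and conditioned on $(j,V_j)\prec t$ under $P_t$. Both conditions are initial segments of $A_j$, and the second contains the first.
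\end{itemize}
So each marginal of $P_t$ stochastically dominates the corresponding marginal of $P_s$. Since $Y$ is nondecreasing in each value and $s$ was queried,
\[
\E[\,Y-c\mid H,\Ev_t\,]=\E_{P_t}[Y-c]\ \ge\ \E_{P_s}[Y-c]=\mu_s>\theta\ell_s.\qedhere
\]
\end{proof}

Let $\Gamma$ be the credit of the realized profile under the final scores.

\begin{lemma}\label{lem:key}
For every type $t$ and every sequence $H$ of answers before round $t$ with $\Pr[H,\Ev_t]>0$,
\[
\E[\,\Gamma\mid H,\Ev_t\,]\ \ge\ \alpha\cdot\E[\,Y-X\mid H,\Ev_t\,].
\]
\end{lemma}

\begin{proof}
Write $t=(i,x)$, and let $c$ be the floor at the start of round $t$. All expectations in this proof are conditioned on $H$ and $\Ev_t$. The profile contains no type after $t$, so all queries after round $t$ are answered ``no''. The final floor is therefore $x$ if $t$ receives a ``yes'', and $c$ otherwise. We compute $\Gamma$ from Lemma~\ref{lem:floor}, with $M=m_t$.

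In the first two cases below, $m_t>c$, so the algorithm computes $\mu_t$. By Lemma~\ref{lem:valid} it equals $\E[Y-x]$. Since $X\ge\phi_i(x)=x-\ell_t$, we then have
\begin{equation}\label{eq:gap}
\E[Y-X]\le\mu_t+\ell_t .
\end{equation}

\paragraph{Case (1): $m_t>c$ and $\mu_t\le\theta\ell_t$.}
The type is not queried, so $\Gamma=x-m_t=\theta\ell_t$. By \eqref{eq:gap}, $\E[Y-X]\le(1+\theta)\ell_t$. The claim follows from $\theta/(1+\theta)=\alpha$.

\paragraph{Case (2): $m_t>c$ and $\mu_t>\theta\ell_t$.}
The type is queried. Since $V_i=x$, the answer is ``yes'' with probability $1-\theta$, independently of the other values. After a ``yes'' the floor is $x\ge m_t$, and $\Gamma=Y-x$. After a ``no'' we have $\Gamma=\theta\ell_t$. By \eqref{eq:golden} and \eqref{eq:gap},
\[
\E[\Gamma]=(1-\theta)\mu_t+\theta^2\ell_t=\alpha(\mu_t+\ell_t)\ge\alpha\E[Y-X].
\]

\paragraph{Case (3): $m_t\le c$.}
The type is not queried, and $\Gamma=Y-c$. If $H$ contains no ``yes'', then $c=0$ and $\Gamma=Y\ge Y-X$. Otherwise, let $s=(k,c)$ be the type with the last ``yes''. This type is in the profile, so $X\ge\phi_k(c)=c-\ell_s$. By Lemma~\ref{lem:mono} and \eqref{eq:golden},
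\[
\E[Y-X]\le\E[Y-c]+\ell_s\le\Bigl(1+\frac1\theta\Bigr)\E[Y-c]=\frac1\alpha\E[\Gamma].\qedhere
\]
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:general}}

Every outcome of the first stage has a unique leading type $t$, and a unique sequence $H$ of answers before round $t$. So the events in Lemma~\ref{lem:key} partition the probability space. Averaging over them, and using Lemma~\ref{lem:score} and \eqref{eq:opt}, we obtain
\[
\cs(\ascend)=\E[\Gamma]\ge\alpha\E[Y-X]=\frac{3-\sqrt5}{2}\cdot\opt .
\]
This proves the theorem. \qed

\section{Tight Bounds: Two Buyers or Two Values}\label{sec:tight}

We now prove Theorem~\ref{thm:two}. That $\frac12$ cannot be improved in either case is the following result.

\begin{theorem}[{\citealp[Theorem 1.2]{abmw}}]
For every $\varepsilon>0$ there is an instance with two independent buyers, each with two possible values, in which $\opt>0$ and every signaling scheme has consumer surplus at most $(\frac12+\varepsilon)\cdot\opt$.
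\end{theorem}

For each of the two cases, we give a scheme whose expected credit is at least $\frac12(Y-X)$ at every fixed profile. By \eqref{eq:opt}, this suffices.

\subsection{Two Buyers}

The intermediary tosses a fair public coin. On heads, it runs $\score(\D,\phi)$. On tails, it follows the $\rank_1$ scheme of \citet{abmw} in revealing the lower value. More precisely, it publishes the identity $k$ and the value $c$ of the lower-valued buyer, taking $k=2$ in a tie. The posterior $g$ is a product: buyer $k$ has value $c$, and the other buyer $j$ is conditioned on $V_j\ge c$ (if $k=2$) or on $V_j>c$ (if $k=1$). By parts (b) and (a) of Lemma~\ref{lem:closure}, the scores $\phi^c$ are admissible for $g$. The intermediary then runs $\score(g,\phi^c)$.

Fix a profile, so that $Y=v_j$ and $c=v_k$. If $\phi_j(v_j)\ge\phi_k(v_k)$, the leader under $\phi$ has value $Y$, and the credit on heads is $Y-X$. Otherwise $X=\phi_k(v_k)\le c$. The credit on heads is then $c-X$, and by Lemma~\ref{lem:floor} the credit on tails is $Y-c$. In both cases the two credits sum to at least $Y-X$.

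\subsection{Two Values per Buyer}

Let $b_i=\min A_i$ and $a_i=\max A_i$, and use the scores $\psi_i(x)=\frac12(\phi_i(x)+x)$. Recall that $\phi_i(a_i)=a_i$, so $\psi_i(a_i)=a_i$. The intermediary announces each buyer with $v_i=a_i$ independently with probability $\frac12$. The posterior $g$ is a product. An announced buyer has a known value, and any other buyer has her prior reweighted by factors in $\{\frac12,1\}$. Set
\[
c=\max\bigl(\{\psi_j(b_j):1\le j\le n\}\cup\{a_j:j\text{ is announced}\}\bigr).
\]
Announced values are at most $c$. Together with parts (c) and (a) of Lemma~\ref{lem:closure}, this shows that $\psi^c$ is admissible for $g$. The intermediary then runs $\score(g,\psi^c)$.

Fix a profile. Let $i$ be its leader under $\psi$, and let $M=\psi_i(v_i)$. We always have $c\le M\le Y$. By Lemma~\ref{lem:floor}, the credit is $Y-M$ whenever $c=M$.
\begin{itemize}[nosep]
\item If $v_i=b_i$, then $c=M$ always. Since $M\le\frac12(X+Y)$, the credit is at least $\frac12(Y-X)$.
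\item If $v_i=a_i$, then $M=\phi_i(a_i)\le X$. With probability $\frac12$, buyer $i$ is announced and $c=M$. So the expected credit is at least $\frac12(Y-M)\ge\frac12(Y-X)$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:two}. \qed

\section{Conclusion and Open Questions}

Competition among buyers does not by itself limit an information intermediary. With i.i.d.\ buyers it can hand them all the surplus beyond the seller's original revenue, just as it can for a single buyer. Any loss is due to asymmetry, and the worst-case loss is a factor between $2$ and $\frac{3+\sqrt5}{2}$, whatever the number of buyers and values.

The main open question is whether $\frac12\cdot\opt$ is always achievable. We have not been able to prove or disprove this. By Theorem~\ref{thm:two}, a counterexample needs at least three buyers, one of whom has at least three values. In our analysis, all three cases of Lemma~\ref{lem:key} can be tight when a type's expected surplus $\mu_t$ is close to its preserved rent $\theta\ell_t$, so such types are the natural place to look for an improvement. It would also be interesting to know whether correlated posteriors can improve the worst-case factor, and whether a constant factor holds for asymmetric buyers when several items are for sale.

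\end{document}
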